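# A short proof of the a priori bound for rough differential equations with Lipschitz elementary differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agabiti, Bonicelli and Zambotti proved a global a priori bound for differential equations driven by branched rough paths of any Hölder exponent, assuming only that the elementary differentials are Lipschitz. The core of their proof is a Taylor remainder formula, obtained by a long combinatorial argument with planar binary trees. We give a short, self-contained proof of the bound, of its Hölder refinement, and of the remainder theorem. We solve the inviscid Burgers equation in truncated power series and apply the fundamental theorem of calculus along one segment.

## 1. Introduction

Consider the equation $dZ=\sum_{i=1}^d\sigma_i(Z)\,dX^i$ in $\mathbb R^n$, driven by a branched $\alpha$-Hölder rough path, and put $N=\lfloor1/\alpha\rfloor$.

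**Known results.** Global bounds are classical when $\sigma$ and enough of its derivatives are bounded [Ly, Da, Gu2]. For $N=2$, Lejay [Le] showed that it suffices to have $\nabla\sigma$ bounded and $\nabla\sigma\,\sigma$ suitably Hölder. Other results for unbounded coefficients use growth conditions on $\sigma$ and its derivatives [BC, Yi] or a damping term [BCMW].

Agabiti, Bonicelli and Zambotti [ABZ, Theorem 1.1] treated every $\alpha\in(0,1]$. They assume only that the elementary differentials $\Upsilon_\tau$ with $|\tau|\le N$ are Lipschitz. To my knowledge, theirs is the only proof so far.

The difficulty is that the usual Taylor remainder of $\Upsilon_\tau$ contains higher derivatives of $\Upsilon_\tau$, which the hypothesis does not control. Section 4 of [ABZ] therefore constructs a remainder formula containing first derivatives only. It expands the Guin–Oudom product over planar binary trees, and introduces reduction chains and recursive multi-indices to record where each gradient is evaluated. It then relates these objects by bijections and verifies the formula by induction.

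**What is new.** The theorems below are due to [ABZ]. The contribution of this paper is the proof in Section 3, which replaces all of that combinatorics by two uses of the product rule and one integration. It gives a one-line closed formula for the remainder coefficients, (15) below. It also never differentiates the top-order elementary differentials, which are only assumed Lipschitz or Hölder.

Section 4 deduces the a priori bound by the standard sewing argument [Da, Gu1, FP], with weighted norms as in [ABZ, Section 5]. No result from the literature is used without proof.

Two ideas in Section 3 have earlier sources. The link between Burgers' equation and the maps $z\mapsto z+rP(z)$ is the method of characteristics, and Zhao [Zh] used it to invert formal maps. Differentiating a transported quantity along a different curve is the idea behind the Alekseev–Gröbner formula [HNW, §I.14].

## 2. Setting and statements

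We use the conventions of [ABZ]. Vectors carry the Euclidean norm and matrices the operator norm.

### Trees and elementary differentials

The letters $\tau,\rho$ denote non-planar rooted trees with vertices labelled in $\{1,\dots,d\}$. A forest $w=\rho_1\cdots\rho_k$ is a commutative product of trees, possibly empty. We write $|w|$ for its number of vertices and $\pi(w)$ for the product of the factorials of the multiplicities of its trees. Thus the trees of $w$ can be ordered in $k!/\pi(w)$ distinct ways.

Let $\sigma_1,\dots,\sigma_d\in C^{N-1}(\mathbb R^n,\mathbb R^n)$. If $|\tau|\le N$, and the root of $\tau$ has label $i$ and carries the subtrees $\rho_1,\dots,\rho_k$ with $k\ge0$, set
$$\Upsilon_\tau=\nabla^k\sigma_i\,[\Upsilon_{\rho_1},\dots,\Upsilon_{\rho_k}].$$
Then $\Upsilon_\tau\in C^{N-|\tau|}$. We extend $\Upsilon$ linearly to combinations of trees.

For $w=\rho_1\cdots\rho_k$, let $w\curvearrowright\tau$ be the sum of the $|\tau|^k$ trees obtained by joining the root of each $\rho_j$ to some vertex of $\tau$. This is the Guin–Oudom product [OG] used in [ABZ]. Indeed, it satisfies the defining recursion
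$$(\rho w)\curvearrowright\tau=\rho\curvearrowright(w\curvearrowright\tau)-(\rho\curvearrowright w)\curvearrowright\tau,$$
in which the last term removes the trees where $\rho$ was joined to $w$.

We need one fact about trees, which goes back to Cayley [Ca]:
$$\nabla^k\Upsilon_\tau\,[\Upsilon_{\rho_1},\dots,\Upsilon_{\rho_k}]=\Upsilon_{w\curvearrowright\tau},\qquad w=\rho_1\cdots\rho_k,\quad |w|+|\tau|\le N.\tag{1}$$
To prove it, note that $\Upsilon_\tau$ is a contraction of tensors, with one factor $\nabla^c\sigma_i$ for each vertex having label $i$ and $c$ children. By the product rule, each of the $k$ derivatives falls on one vertex. Inserting $\Upsilon_{\rho_j}$ in the new slot joins $\rho_j$ to that vertex.

Our hypothesis, for some $\beta\in(1/\alpha-N,1]$, is the following.

> **(L)** $\Upsilon_\tau$ is globally Lipschitz for $|\tau|<N$, and globally $\beta$-Hölder for $|\tau|=N$.

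We write $L_\tau$ for the corresponding Lipschitz or Hölder seminorm. No boundedness is assumed.

### Rough paths and solutions

For a function $R_{st}$ of $0\le s\le t\le T$, and for $\eta,\mu>0$, put
$$\|R\|_\eta=\sup_{s<t}\frac{|R_{st}|}{(t-s)^\eta},\qquad \|R\|_{\eta,\mu}=\sup_{0<t-s\le\mu}e^{-t/\mu}\frac{|R_{st}|}{(t-s)^\eta}.$$

A branched rough path consists of real functions $\mathbb X_{st}(\tau)$ for $|\tau|\le N$, extended multiplicatively to forests. They satisfy $\|\mathbb X(\tau)\|_{|\tau|\alpha}<\infty$ and Chen's relation $\mathbb X_{st}=\mathbb X_{su}\star\mathbb X_{ut}$ for $s\le u\le t$. We use only the component of this relation on trees, which reads
$$\sum_{|\tau|\le N}\big(\mathbb X_{st}(\tau)-\mathbb X_{su}(\tau)\big)\,\tau=\sum_{|w|+|\tau|\le N}\frac{\mathbb X_{su}(w)}{\pi(w)}\,\mathbb X_{ut}(\tau)\;w\curvearrowright\tau.\tag{2}$$

For $Z:[0,T]\to\mathbb R^n$ and $0\le m\le N$, set
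$$Z^{[m+1]}_{st}=Z_t-Z_s-\sum_{|\tau|\le m}\Upsilon_\tau(Z_s)\,\mathbb X_{st}(\tau).$$
The path $Z$ is a *Davie solution* if $Z^{[N+1]}_{st}=o(t-s)$ uniformly. We abbreviate
$$a_i=\|Z^{[i]}\|_{i\alpha,\mu},\qquad A=\sum_{i=1}^Na_i,\qquad A^*=(1\vee a_1)+\sum_{i=2}^Na_i,$$
$$D_k=\sum_{|\tau|=k}|\Upsilon_\tau(Z_0)|\,\|\mathbb X(\tau)\|_{k\alpha},\qquad \theta=(T\wedge\mu)^\alpha.$$

**Theorem 1 (a priori bound).** *Assume (L). There are $C,\theta_0>0$, depending only on $\alpha,\beta,d$ and on upper bounds for the $L_\tau$ and the $\|\mathbb X(\tau)\|_{|\tau|\alpha}$, such that every Davie solution has $A<\infty$ and satisfies the following.*

*(i) For all $T,\mu>0$,*
$$\|Z^{[N+1]}\|_{(N+\beta)\alpha,\mu}\le C\big(\theta^{1-\beta}A+a_1^\beta\big).$$

*(ii) If $\theta\le\theta_0$ and $\beta=1$, then $A\le2\sum_{k=1}^NkD_k$.*

*(iii) If $\theta\le\theta_0$, then $A^*\le2\big[(1\vee D_1)+\sum_{k=2}^NkD_k\big]$.*

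For $\beta=1$ and small $T\wedge\mu$, parts (i) and (ii) give
$$\|Z^{[N+1]}\|_{(N+1)\alpha,\mu}\lesssim\sum_{i=1}^N\|Z^{[i]}\|_{i\alpha,\mu}\le2\sum_{|\tau|\le N}|\tau|\,|\Upsilon_\tau(Z_0)|\,\|\mathbb X(\tau)\|_{|\tau|\alpha},$$
which is [ABZ, Theorem 1.1]. For general $\beta$, the right side of (i) is at most $C(1+T^{\alpha(1-\beta)})A^*$. So (i) and (iii) give the refined theorem of [ABZ, Section 5].

### The remainder formula

Let $x,y\in\mathbb R^n$, and let $X$ be a multiplicative real function on forests, equal to $1$ on the empty forest. Put
$$z^{[m+1]}=y-x-\sum_{|\rho|\le m}\Upsilon_\rho(x)X(\rho),\qquad B^{[m+1]}(\tau)=\Upsilon_\tau(y)-\sum_{|w|\le m}\frac{\Upsilon_{w\curvearrowright\tau}(x)}{\pi(w)}X(w).$$
Let $\Lambda_k$ be the sum of $L_{\rho_1}\cdots L_{\rho_j}$ over all forests $\rho_1\cdots\rho_j$ with $k$ vertices.

**Theorem 2 (remainder formula).** *Assume (L). Fix $x,y$ and a tree $\tau$ with $q:=N-|\tau|\ge0$. There are matrices $H^w$, for $|w|\le q$, and vectors $K^w$, for $|w|=q$, such that for every $X$ and every $0\le m\le q$,*
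$$B^{[m+1]}(\tau)=\sum_{|w|\le m}H^w\,z^{[m+1-|w|]}\,X(w)+\mathbf 1_{\{m=q\}}\sum_{|w|=q}K^wX(w).\tag{3}$$
*With a constant $c=c(N,d)$, they satisfy*
$$|H^w|\le c\,\Lambda_{|\tau|+|w|},\qquad |K^w|\le c\,\Lambda_N\,|y-x|^\beta.\tag{4}$$
*If $\beta=1$, one can take all $K^w=0$.*

The case $\beta=1$ is [ABZ, Theorems 1.3 and 1.4]. There the bound on $H^w$ is abbreviated to a single product of the $L_\rho$ with $|\rho|\le|\tau|+|w|$. Since some $L_\rho$ may vanish, it has to be read as a sum of products, as in (4). This is also what their formula gives.

## 3. Proof of Theorem 2

*Motivation.* Let $f$ be a function and $P$ a vector field, and let particles move on the straight lines $r\mapsto z+rP(z)$. Their velocity field $V_r$ solves Burgers' equation. The function $F_r(z)=f(z+(1-r)V_r(z))$ is constant along each trajectory. Differentiating it along the segment from $x$ to $y$ expresses $f(y)-f(x+P(x))$ through $\nabla F$ and $\nabla V$ alone. We carry this out in truncated power series, where the coefficients of $V$ and $F$ turn out to be combinations of elementary differentials.

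Put $f=\Upsilon_\tau$ and $h=y-x$. If $q=0$, only the empty forest occurs, and (3) and (4) hold with $H^w=0$ and $K^w=f(y)-f(x)$. In Steps 1–4 we assume $q\ge1$.

Take commuting indeterminates $\xi_\rho$ of degree $|\rho|$. For $w=\rho_1\cdots\rho_k$, write $\xi^w=\xi_{\rho_1}\cdots\xi_{\rho_k}$. **We compute modulo monomials of degree greater than $q$.** A *series* is therefore a finite sum $U=\sum_{|w|\le q}U^w\xi^w$. Derivatives, integrals and evaluation at points act on the coefficients.

Call a time-dependent vector field *elementary of order $k$*, where $1\le k\le N$, if it has the form
$$\sum_{|\rho|=k}p_\rho(r)\,\Upsilon_\rho$$
with polynomials $p_\rho$ that do not depend on $\sigma$ or $n$. Such a field is $C^1$ if $k<N$. It stays elementary of order $k$ under $\partial_r$ and $\int_0^r$. By (1), if $g,g_1,\dots,g_j$ are elementary and their orders add up to $k\le N$, then $\nabla^jg\,[g_1,\dots,g_j]$ is elementary of order $k$.

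**Step 1: Burgers' equation.** Let $P=\sum_{|\rho|\le q}\Upsilon_\rho\,\xi_\rho$. Define a series $V_r$ with no term of degree zero by
$$V_r=P-\int_0^r\nabla V_s\,V_s\,ds.$$
The coefficient of $\xi^w$ in $\nabla V\,V$ is $\sum\nabla V^{w'}V^{w''}$, summed over pairs of nonempty forests with $w'w''=w$. So the equation defines $V^w$ by recursion on $|w|$, and $V^w$ is elementary of order $|w|\le q<N$. In particular $V$ is $C^1$, its degree-one part does not depend on $r$, and
$$\partial_rV+\nabla V\,V=0,\qquad V_0=P.\tag{5}$$

**Step 2: the transport equation.** Since $f\in C^q$, we may define
$$Q_k=\nabla^kf\,[V,\dots,V]\quad(0\le k\le q),\qquad F_r=\sum_{k=0}^q\frac{(1-r)^k}{k!}\,Q_k.$$
Each coefficient $F^w$ is elementary of order $|\tau|+|w|$. A forest of $k$ trees has $k!/\pi(w)$ orderings, so (1) gives
$$F_0=\sum_{|w|\le q}\frac{\Upsilon_{w\curvearrowright\tau}}{\pi(w)}\,\xi^w,\qquad F_1=f.\tag{6}$$

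Write $F=G+E$, where $G$ collects the terms of degree less than $q$ and $E$ those of degree $q$. The series $G$ is $C^1$. The coefficients of $E$ have order $N$, and we will not differentiate them in space. We claim that
$$\partial_rF+\nabla G\,V=0.\tag{7}$$

For $k<q$, the series $Q_k$ is $C^1$. The product rule and (5) give
$$\partial_rQ_k+\nabla Q_k\,V=Q_{k+1}+k\,\nabla^kf\,[\partial_rV+\nabla V\,V,\,V,\dots,V]=Q_{k+1}.$$
Also $\partial_rQ_q=0$, because only the degree-one part of $V$ contributes to $Q_q$. Finally, $G$ differs from $\sum_{k<q}\frac{(1-r)^k}{k!}Q_k$ only in degree $q$, and terms of degree $q$ vanish when multiplied by $V$. Hence
$$\partial_rF+\nabla G\,V=\sum_{k=0}^{q-1}\frac{(1-r)^k}{k!}\,Q_{k+1}-\sum_{k=1}^{q}\frac{(1-r)^{k-1}}{(k-1)!}\,Q_k=0.$$

**Step 3: integration along the segment.** Let $\gamma_r=x+rh$ and $v_r=h-V_r(\gamma_r)$. By (5),
$$\dot v_r=-\partial_rV_r(\gamma_r)-\nabla V_r(\gamma_r)\,h=-\nabla V_r(\gamma_r)\,v_r,\qquad v_0=h-P(x).$$
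Here and below, $\partial_r$ is the partial derivative, taken before evaluation at a point. Since $V$ has no term of degree zero, this linear equation is solved uniquely, degree by degree. Therefore $v_r=M_r\,(h-P(x))$, where the matrix series $M$ is defined recursively by
$$M_r=I-\int_0^r\nabla V_s(\gamma_s)\,M_s\,ds.\tag{8}$$

By (7) we have $\partial_rG=-\nabla G\,V-\partial_rE$, and so
$$\frac{d}{dr}\big[G_r(\gamma_r)+E_r(x)\big]=\nabla G_r(\gamma_r)\,v_r+\partial_rE_r(x)-\partial_rE_r(\gamma_r).$$
The bracket equals $F_0(x)$ at $r=0$. It equals $f(y)$ at $r=1$, since $G_1=f$ and $E_1=0$. Integrating over $[0,1]$ gives
$$f(y)-F_0(x)=H\,\big(h-P(x)\big)+K,\tag{9}$$
where
$$H=\int_0^1\nabla G_r(\gamma_r)\,M_r\,dr,\qquad K=\int_0^1\big(\partial_rE_r(x)-\partial_rE_r(\gamma_r)\big)\,dr.\tag{10}$$

**Step 4: reading off the result.** Apply to (9) the linear map that sends $\xi^w$ to $X(w)$ if $|w|\le m$, and to $0$ otherwise. By (6), the left side becomes $B^{[m+1]}(\tau)$. Since $X$ is multiplicative, $\xi^w(h-P(x))$ becomes $z^{[m+1-|w|]}X(w)$ if $|w|\le m$, and $0$ otherwise. The series $K$ has only terms of degree $q$. This proves (3).

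By (8) and (10), $H^w$ is a finite sum of iterated integrals, with all variables in $[0,1]$, of expressions
$$p(r_1,\dots,r_j)\,\nabla\Upsilon_{\rho_1}(\gamma_{r_1})\cdots\nabla\Upsilon_{\rho_j}(\gamma_{r_j}),\qquad |\rho_i|<N,\quad\sum_i|\rho_i|=|\tau|+|w|.$$
The polynomials $p$ do not depend on $\sigma$, $n$, $x$ or $y$. Since $|\nabla\Upsilon_{\rho_i}|\le L_{\rho_i}$, the first bound in (4) follows. The second holds because $\partial_rE^w$ is elementary of order $N$ and $|\gamma_r-x|\le|h|$.

**The case $\beta=1$.** Let $q\ge0$. If $h=0$, then $K=0$ already. Otherwise, for $|w|=q$, add to $H^w$ the matrix $K^wh^{\mathsf T}/|h|^2$, whose norm is at most $c\Lambda_N$. These $H^w$ occur in (3) only when $m=q$, and there they multiply $z^{[1]}=h$. So they absorb the terms $K^w$, and (4) holds with $2c$ in place of $c$. ∎

## 4. Proof of Theorem 1

Write $R=Z^{[N+1]}$, $\eta=(N+\beta)\alpha>1$ and $S=\theta^{1-\beta}A+a_1^\beta$. Constants $C$ may change from line to line, and depend only on the quantities listed in the theorem. By definition,
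$$Z^{[i]}_{st}=\sum_{i\le|\tau|\le N}\Upsilon_\tau(Z_s)\,\mathbb X_{st}(\tau)+R_{st},\qquad1\le i\le N.\tag{11}$$

**Step 1: $A$ is finite.** Choose $\delta>0$ such that $|R_{st}|\le t-s$ whenever $t-s\le\delta$. By (11) with $i=1$, the path $Z$ is bounded on each interval of length at most $\delta$, hence on $[0,T]$. So the $\Upsilon_\tau(Z)$ and $R$ are bounded, and therefore $\|R\|_1<\infty$. Since $i\alpha\le1$ for $i\le N$, (11) now gives $a_i<\infty$.

**Step 2: proof of (i).** Let $s\le u\le t$ with $t-s\le\mu$, so that $(t-s)^\alpha\le\theta$. Write $B_{su}(\tau)$ for $B^{[N-|\tau|+1]}(\tau)$ with $x=Z_s$, $y=Z_u$ and $X=\mathbb X_{su}$. By the definition of $R$ and by (2),
$$\begin{aligned}R_{st}-R_{su}-R_{ut}&=\sum_{|\tau|\le N}\Big(\Upsilon_\tau(Z_u)\,\mathbb X_{ut}(\tau)-\Upsilon_\tau(Z_s)\big(\mathbb X_{st}(\tau)-\mathbb X_{su}(\tau)\big)\Big)\\&=\sum_{|\tau|\le N}B_{su}(\tau)\,\mathbb X_{ut}(\tau).\end{aligned}$$

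Apply Theorem 2 with $m=q=N-|\tau|$. The remainders that occur are $z^{[i]}=Z^{[i]}_{su}$ with $1\le i\le N$, and $|Z^{[i]}_{su}|\le a_i\,e^{t/\mu}(t-s)^{i\alpha}$. Using also $e^{\beta t/\mu}\le e^{t/\mu}$, we get
$$|B_{su}(\tau)|\le Ce^{t/\mu}\Big(A\,(t-s)^{(q+1)\alpha}+a_1^\beta\,(t-s)^{(q+\beta)\alpha}\Big)\le CS\,e^{t/\mu}(t-s)^{(q+\beta)\alpha}.$$
Consequently
$$|R_{st}-R_{su}-R_{ut}|\le CS\,e^{t/\mu}(t-s)^\eta.\tag{12}$$

Bisect $[s,t]$ repeatedly, $k$ times, obtaining points $s=t_0<\dots<t_{2^k}=t$. Using (12) at each bisection gives
$$|R_{st}|\le\sum_{l<2^k}|R_{t_lt_{l+1}}|+CS\,e^{t/\mu}(t-s)^\eta\sum_{j<k}2^{j(1-\eta)}.$$
As $k\to\infty$, the first sum tends to $0$ because $Z$ is a Davie solution. The second stays bounded because $\eta>1$. Hence $\|R\|_{\eta,\mu}\le CS$, which is (i).

**Step 3: proof of (ii) and (iii).** Assume $\theta\le1$. Cut $[0,s]$ at those points $s-\mu,\,s-2\mu,\dots$ that are positive. Each piece has length at most $T\wedge\mu$, so
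$$|Z_s-Z_0|\le\theta a_1\sum_{j\ge0}e^{s/\mu-j}\le2\theta a_1e^{s/\mu}.$$
By (L), for every $|\tau|\le N$,
$$e^{-s/\mu}|\Upsilon_\tau(Z_s)|\le|\Upsilon_\tau(Z_0)|+C\big(\theta a_1+(\theta a_1)^\beta\big)\le|\Upsilon_\tau(Z_0)|+C\theta^\beta S.\tag{13}$$
By (i), for $i\le N$ we also have
$$\|R\|_{i\alpha,\mu}\le\theta^{N+\beta-i}\|R\|_{\eta,\mu}\le C\theta^\beta S.$$
Insert this and (13) into (11). For a constant $C_1\ge1$ with the same dependence as $C$, we obtain
$$a_i\le\sum_{k=i}^ND_k+C_1\theta^\beta S,\qquad1\le i\le N.\tag{14}$$
Let $\theta_0=(4NC_1)^{-1/\beta}$, and suppose $\theta\le\theta_0$.

If $\beta=1$, then $S\le2A$. Summing (14) over $i$ gives
$$A\le\sum_{k=1}^NkD_k+\tfrac12A.$$
Since $A<\infty$, this proves (ii).

For general $\beta$ we have $S\le2A^*$. The case $i=1$ of (14) remains true when $a_1$ and $D_1$ are replaced by $1\vee a_1$ and $1\vee D_1$. Summing over $i$ gives
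$$A^*\le(1\vee D_1)+\sum_{k=2}^NkD_k+\tfrac12A^*,$$
which proves (iii). ∎

## 5. The closed formula

This section is not needed for the theorems. Suppose that the top-order elementary differentials are also $C^1$, for instance because $\sigma$ is smooth. Then there is no need to split $F$. Equation (7) reads $\partial_rF+\nabla F\,V=0$, so $\frac{d}{dr}F_r(\gamma_r)=\nabla F_r(\gamma_r)\,v_r$. Hence (3) holds with $K=0$ and
$$\sum_{|w|\le q}H^w\xi^w=\int_0^1\nabla F_r(\gamma_r)\,M_r\,dr.\tag{15}$$

For a forest consisting of one tree $\rho$, this gives
$$H^\rho=\int_0^1\Big((1-r)\,\nabla\Upsilon_{\rho\curvearrowright\tau}(\gamma_r)-\nabla\Upsilon_\tau(\gamma_r)\int_0^r\nabla\Upsilon_\rho(\gamma_s)\,ds\Big)\,dr.$$
For the forest $\bullet\bullet$ of two single vertices with the same label, the relevant coefficients are
$$V^{\bullet\bullet}_r=-r\,\Upsilon_{\bullet\curvearrowright\bullet},\qquad F_r^{\bullet\bullet}=\frac{(1-r)^2}{2}\,\Upsilon_{\bullet\curvearrowright(\bullet\curvearrowright\tau)}-\frac{1-r^2}{2}\,\Upsilon_{(\bullet\curvearrowright\bullet)\curvearrowright\tau}.$$
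In both cases, (15) agrees with the expressions computed by hand at the start of [ABZ, Section 4], once their unused integration variables are integrated out. At all orders, (15) takes the place of their sum over planar binary trees, and the evaluation points of the gradients are produced by the linear equation (8).
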